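\documentclass[11pt]{article}
\usepackage{amsmath}
\def\tz{\widetilde Z}
\def\tw{\widetilde W}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cM{{\cal M}}
\def\re{{\rm Re}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact Limits on Mixed Higgsino Dark Matter\\
and the Role of a Large SU(2) Gaugino Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive limits on mixed higgsino dark matter that are exact at tree level and hold for arbitrary complex gaugino masses. The higgsino fraction $f$ of the lightest neutralino is tied to its Higgs and $Z$ couplings by an inequality in which $M_1$, $M_2$ and $\mu$ do not appear. For heavy scalars, $\tan\beta\ge5$ and dark matter masses of 0.1--1.2~TeV, current direct searches then exclude $0.05\le f\le0.98$, for every $M_2$ and every choice of CP phases. For the higgsino-like neutralinos that remain, we obtain the smallest possible bino and wino masses in closed form. The bino bound is attained only for real parameters with $\mu M_1<0$, $M_1M_2<0$ and $|M_2|>|M_1|$. For a 1.1~TeV thermal higgsino and $\tan\beta=10$ the bounds are $|M_1|>1.6$~TeV and $|M_2|>3.1$~TeV, to be compared with 3.1 and 5.5~TeV for unified gaugino masses. The negative $M_2$ branch of the high $|M_2|$ dark matter model comes within 2\% of the bino bound, with radiative electroweak symmetry breaking. For $\tan\beta\ge5$, the dilepton mass edge of a higgsino-like dark matter neutralino must lie below 3.4~GeV.
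\end{abstract}

\noindent{\it Keywords:} Supersymmetry Phenomenology, Dark Matter.

\section{Introduction and framework}
\label{sec:intro}

The abundance of cold dark matter (CDM) is now known to one percent~\cite{planck},
\be
\Omega_{\rm DM}h^2=0.1200\pm0.0012 .
\label{planck}
\ee
In the minimal supersymmetric standard model (MSSM), a thermally produced bino usually exceeds this value, while a higgsino falls short of it unless its mass is near 1.1~TeV. A lightest neutralino $\tz_1$ of mixed composition can match it at lower masses~\cite{wtn}.

Baer, Mustafayev, Summy and Tata~\cite{bmst} showed how such mixed higgsino dark matter (MHDM) can arise from GUT scale boundary conditions. Their high $|M_2|$ dark matter (HM2DM) model has the parameters
\be
m_0,\ \ m_{1/2},\ \ r_2\equiv M_2({\rm GUT})/m_{1/2},\ \ A_0,\ \ \tan\beta,\ \ {\rm sign}(\mu),
\ee
with $M_1=M_3=m_{1/2}$ at the GUT scale. A large $|r_2|$ lowers $|\mu|$, and at their reference point the measured abundance is reached for $r_2\simeq3$ or $-2.5$, with a higgsino fraction of about 0.36. Their scans gave spin-independent (SI) scattering cross sections mostly near $10^{-8}$~pb. The lowering of $|\mu|$ by a heavy wino has also been studied in connection with fine-tuning~\cite{ako} and with nearly pure higgsino dark matter~\cite{ko}.

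The LZ experiment~\cite{lz} has since gone far below $10^{-8}$~pb. Whether MHDM survives therefore depends on cancellations in its couplings. For real parameters, the blind spots were listed in Refs.~\cite{chpr,hksw}. With the wino decoupled, Ref.~\cite{bos} found that a well-tempered bino-higgsino needs $\tan\beta$ below about 3, or else a light second Higgs doublet~\cite{hw}. Ref.~\cite{bbs} finds that blind spots do not rescue light higgsinos in natural models with positive gaugino masses. The MSSM has two further sources of cancellation. Bino and wino amplitudes interfere destructively when $M_1M_2<0$~\cite{cjp}, and CP phases can reduce the scattering rate by large factors~\cite{cp}.

The work closest to ours is that of Martin~\cite{martin}, who obtained numerical lower bounds on the gaugino masses along two same-sign model lines. He also showed, for real parameters and at leading order in $M_Z$, that opposite signs can suppress the couplings of a higgsino-like $\tz_1$ but cannot make them vanish. The opposite-sign region has recently been studied for its sub-MeV neutralino splitting~\cite{dw,rsw,wyyz}. A scan restricted to such splittings gave $|M_1|\gtrsim1.68$~TeV and $M_2\gtrsim2.30$~TeV~\cite{wyyz}.

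In this paper we treat all signs and phases at once, with no expansion in $M_Z$. We obtain three results that, to our knowledge, are new.
\begin{enumerate}
\item Eq.~(\ref{main}) bounds the mixing of $\tz_1$ in terms of its mass, its two scattering couplings and $\tan\beta$ alone. It turns the large rate seen in the scans of Ref.~\cite{bmst} into a general property of MHDM.
\item Eq.~(\ref{Mbar}) gives the optimal lower bounds on $|M_1|$ and $|M_2|$, together with the points that attain them.
\item The point with the lightest bino has a large, negative $M_2$, and can be approached within the HM2DM model.
\end{enumerate}

Our framework is the tree-level neutralino sector, with $\mu\neq0$ and $1<\tan\beta<\infty$. When we compare with experiment we also assume that $\tz_1$ is all of the dark matter, and that the sfermions and the second Higgs doublet are heavy enough to be neglected in scattering. All numbers are hand evaluations of the displayed formulae. No spectrum or relic density code has been used.

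Sec.~\ref{sec:spec} deals with the mass spectrum, Sec.~\ref{sec:dd} with direct detection, and Sec.~\ref{sec:col} with colliders. Sec.~\ref{sec:sum} summarizes the results and their limitations.

\section{Parameter space and mass spectrum}
\label{sec:spec}

\subsection{The lightest neutralino}

We rephase the fields so that $\mu>0$. The weak scale masses $M_1$ and $M_2$ are then complex, and carry the invariant phases $\arg(\mu M_i)$. Write
\[
s=\sin2\beta,\qquad c=|\cos2\beta|,\qquad (e_1,e_2)=(-s_W,c_W).
\]
A neutralino has bino and wino components $g_1,g_2$ and higgsino components $n_d,n_u$. We trade the latter for $\psi=n_d\cos\beta-n_u\sin\beta$ and $\tau=n_d\sin\beta+n_u\cos\beta$. In the basis $(g_1,g_2,\psi,\tau)$ the usual mass matrix~\cite{martin} becomes
\be
\cM=\begin{pmatrix}
M_1&0&e_1M_Z&0\\
0&M_2&e_2M_Z&0\\
e_1M_Z&e_2M_Z&s\mu&c\mu\\
0&0&c\mu&-s\mu
\end{pmatrix}.
\label{M}
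\ee
The masses $m_1\le\dots\le m_4$ are the singular values of $\cM$. For a mass $m$ we define
\begin{gather}
\Delta=\mu^2-m^2,\qquad \Delta_0=m^2-s^2\mu^2,\qquad \Delta_i=|M_i|^2-m^2,\nonumber\\
\kappa=\frac{\Delta}{\Delta_0},\qquad k_i=\frac{e_i^2M_Z^2}{\Delta_i},\\
\cA=\kappa-k_1-k_2,\qquad \cB=\kappa s\mu+k_1M_1^*+k_2M_2^* .\nonumber
\end{gather}
Our analysis rests on the following facts.
\begin{itemize}
\item[(a)] $m_1<\mu$. If $m_1>s\mu$, then also $m_1<|M_1|,|M_2|$.
\item[(b)] Let $s\mu<m<|M_1|,|M_2|$. Then $m_3>m$. Moreover, $m$ is the {\it lightest} mass if and only if
\be
m\cA=|\cB| ,
\label{mass}
\ee
and $m=m_1=m_2$ if and only if $\cA=\cB=0$.
\end{itemize}
The sign in (\ref{mass}) matters. It implies that the lightest neutralino obeys
\be
k_1+k_2\le\kappa ,
\label{pos}
\ee
and both terms on the left are positive, whatever the phases.

To prove (a) we use $|\cM\eta|\ge m_1|\eta|$ for suitable vectors $\eta$, in the spirit of the submatrix bounds of Ref.~\cite{pandita}. For $\eta=(0,0,0,1)$ we have $|\cM\eta|=\mu$. This $\eta$ is not an eigenvector of $\cM^\dagger\cM$, since the first component of $\cM^\dagger\cM\eta$ is $e_1M_Zc\mu\neq0$. Hence $m_1<\mu$. Next take $g_i=1$ and $\tau=-e_iM_Z/(c\mu)$, with the other two components zero. At $m=m_1$,
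\[
0\le|\cM\eta|^2-m^2|\eta|^2=\Delta_i-\Delta_0|\tau|^2 ,
\]
so $\Delta_0>0$ forces $\Delta_i>0$.

To prove (b), consider the real quadratic form $q(\eta)=\re(\eta^T\cM\eta)-m|\eta|^2$ in eight real variables. Its eigenvalues are $\pm m_j-m$. Its positive eigenvalues therefore count the neutralinos heavier than $m$, and its zero eigenvalues count those of mass $m$.

The variables $g_1$, $g_2$ and $\tau$ are coupled to one another only through $\psi$. The $g_i$ block has eigenvalues $\pm|M_i|-m$, one of each sign. The $\tau$ block has eigenvalues $\pm s\mu-m$, both negative. We complete the squares in these variables about the stationary point
\be
g_i=-\frac{e_iM_Z}{\Delta_i}\,(M_i^*\psi+m\psi^*),\qquad
\tau=\frac{c\mu}{\Delta_0}\,(m\psi^*-s\mu\psi).
\label{g}
\ee
Using $c^2\mu^2/\Delta_0-1=\kappa$, the remaining form in $\psi$ is
\[
\re\!\left[s\mu\psi^2+c\mu\,\psi\tau+M_Z\psi\,(e_1g_1+e_2g_2)\right]-m|\psi|^2
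=m\cA\,|\psi|^2-\re(\cB\psi^2).
\]
Its eigenvalues are $m\cA\pm|\cB|$. By Sylvester's law of inertia, two neutralinos are heavier than $m$, and the signs of $m\cA\pm|\cB|$ decide whether each of the other two lies above, at or below $m$. This proves (b).

For real parameters, $m\cA=\pm\cB$ reduces to the familiar characteristic equation (see {\it e.g.} Ref.~\cite{dw}),
\be
\frac{\Delta}{m\pm s\mu}=M_Z^2\sum_i\frac{e_i^2}{\pm M_i-m}.
\label{real}
\ee

\subsection{The lightest possible gauginos}

Fix $m=m_1$, $\mu$ and $\tan\beta$, with $s\mu<m<\mu$, and put $\lambda=\Delta/M_Z^2$. Then for all phases, and for any value of the other gaugino mass,
\be
|M_i|\ \ge\ \overline M_i\equiv
\frac{\sqrt{(1+\lambda)^2m^2+s_W^2c_W^2\,(1+1/\lambda)\,\Delta_0}\;-\;e_i^2s\mu}{1+\lambda-e_i^2}.
\label{Mbar}
\ee
Each bound is attained at exactly one point. At that point $M_i$ is real and negative, the other gaugino mass is real and positive, and $m_1=m_2$.

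We give the proof for $i=1$. The case $i=2$ follows by exchanging labels. Note that $k_i|M_i|=\phi_i(k_i)$, where
\[
\phi_i(k)=\sqrt{m^2k^2+e_i^2M_Z^2k}\,,
\]
and that $\phi_i(k)-mk$ is strictly increasing. The triangle inequality applied to (\ref{mass}) gives $m(\kappa-k_1-k_2)\ge\phi_1(k_1)-\phi_2(k_2)-\kappa s\mu$. Using $k_2\le\kappa-k_1$ from (\ref{pos}), we find
\be
\phi_1(k_1)\le\kappa s\mu+m(\kappa-k_1)+[\phi_2(k_2)-mk_2]
\le\kappa s\mu+\phi_2(\kappa-k_1).
\label{chain}
\ee
The left side increases with $k_1$ and the right side decreases. The inequality is strict at $k_1=0$, and fails at $k_1=\kappa$ because $\phi_1(\kappa)>m\kappa>\kappa s\mu$. Hence $k_1\le\bar k$, where $\bar k\in(0,\kappa)$ is the unique point of equality.

Let $M$ be the corresponding value of $|M_1|$, so that $\bar k(M^2-m^2)=s_W^2M_Z^2$. Squaring $\bar kM-\kappa s\mu=\phi_2(\kappa-\bar k)$ gives
\[
(\lambda+c_W^2)(M^2-m^2)+2s_W^2s\mu M=s_W^2\left(\Delta_0/\lambda+2m^2\right).
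\]
The only positive root is $\overline M_1$, which proves (\ref{Mbar}).

Equality in (\ref{chain}) requires $k_2=\kappa-k_1$. Then $\cA=0$, and so $\cB=0$. Since $k_1|M_1|=k_2|M_2|+\kappa s\mu$, this forces $M_1<0<M_2$. Conversely, these values give $\cA=\cB=0$, and (b) shows that $m=m_1=m_2$. This completes the proof.

Two consequences will be needed. First, at fixed $m$ and $\tan\beta$ both $\kappa$ and $\mu$ increase with $\Delta$. So does $\bar k$, and hence $\overline M_i$ decreases with $\Delta$. Second, at the point with the lightest bino we have $k_1|M_1|>k_2|M_2|$, or
\be
|M_2|-\frac{m^2}{|M_2|}>\cot^2\theta_W\left(|M_1|-\frac{m^2}{|M_1|}\right).
\ee
The wino is thus heavier than the bino. In the convention $M_1>0$ of Ref.~\cite{bmst}, this point has $M_2<0$ and $\mu<0$. These are the signs of their case HM2DM3.

For comparison, if $M_1$ and $M_2$ have a common phase, then $|\cB|\ge k_1|M_1|+k_2|M_2|-\kappa s\mu$. Eq.~(\ref{mass}) then requires
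\be
M_Z^2\sum_i\frac{e_i^2}{|M_i|-m}\le\frac{\Delta}{m-s\mu}.
\label{same}
\ee

\subsection{The $\mu$ parameter in the HM2DM model}

To connect with GUT scale parameters we use the one-loop renormalization group equations with only the top Yukawa coupling $f_t$. Their solution by quadratures is well known~\cite{ilm}, and we put it in a convenient form. Let
\begin{gather*}
x=\frac{\alpha_{\rm GUT}}{2\pi}\ln\frac{M_{\rm GUT}}{Q},\qquad
b_i=(\tfrac{33}5,1,-3),\qquad C_i=(\tfrac{13}{15},3,\tfrac{16}3),\\
\xi_i=\frac{x}{1+b_ix},\qquad h_i=\xi_i-\tfrac12b_i\xi_i^2,\qquad
E=\prod_i(1+b_ix)^{C_i/b_i}.
\end{gather*}
With real GUT scale gaugino masses $\hat M_i$, define
\[
u=\sum_iC_i\hat M_i\xi_i,\qquad w=\sum_iC_i\hat M_i^2h_i,\qquad
\gamma=3\hat M_2^2h_2+\tfrac35\hat M_1^2h_1 .
\]
Put $Y=f_t^2/g_{\rm GUT}^2$ and $\Sigma=m_{\tilde t_L}^2+m_{\tilde t_R}^2+m_{H_u}^2$. With primes denoting $d/dx$, the equations are
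\begin{gather*}
Y'=Y(E'/E-6Y),\qquad A_t'=-u'-6YA_t,\\
\Sigma'=2w'-6Y(\Sigma+A_t^2),\qquad (m_{H_u}^2-\gamma)'=\tfrac12(\Sigma-2w)' .
\end{gather*}
Let $Z=1+6Y(0)\int_0^xE$. Then $Y=Y(0)E/Z$, and $A_t=N/Z-u$ with $N=A_0+\int_0^xZ'u$. The equation for $\Sigma$ becomes
\[
[Z(\Sigma-2w)]'=-Z'(2w+A_t^2)=-Z'(2w+u^2)+(N^2/Z)' .
\]
Write $\rho=1-1/Z=6Y\int_0^xE\big/E(x)$, and let $\langle\cdot\rangle$ denote the average over $[0,x]$ with weight $E$. Integrating, we get
\be
m_{H_u}^2=\left(1-\tfrac32\rho\right)m_0^2+\gamma-\rho\langle w\rangle
-\tfrac12\rho\left(\langle u^2\rangle-\langle u\rangle^2\right)
-\tfrac12\rho(1-\rho)\left(A_0-\langle u\rangle\right)^2 ,
\label{mhu}
\ee
while $m_{H_d}^2=m_0^2+\gamma$.

For multi-TeV stops we take $Q\simeq7$~TeV, $\alpha_{\rm GUT}=1/27$ and $x=1/6$. The running gaugino masses are then $(m_{1/2}/2.1,\ \frac67r_2m_{1/2},\ 2m_{1/2})$. Simpson's rule with nine points gives $\rho=0.94f_t^2$ and, in units of $m_{1/2}$,
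\begin{align*}
\langle u\rangle&=0.994+0.286r_2, &
\langle u^2\rangle-\langle u\rangle^2&=0.273+0.116r_2+0.013r_2^2,\\
\langle w\rangle&=1.306+0.270r_2^2, &
\gamma&=0.035+0.398r_2^2 .
\end{align*}
We take $\rho=0.60$, which corresponds to $f_t(Q)\simeq0.80$. The tree-level minimization condition is $\mu^2+M_Z^2/2=(m_{H_d}^2-m_{H_u}^2\tan^2\beta)/(\tan^2\beta-1)$. For $A_0=0$ and $\tan\beta=10$ it becomes
\be
\mu^2+\tfrac12M_Z^2\simeq\left(0.959+0.104r_2-0.220r_2^2\right)m_{1/2}^2-0.091m_0^2 .
\label{mu}
\ee
The negative coefficient of $r_2^2$ is the effect found in Ref.~\cite{bmst}. At this larger scale $Q$ the coefficient of $m_0^2$ is also negative. Thus, whenever the first term in (\ref{mu}) exceeds the required value, $m_0$ can be chosen to give the required $\mu$ without changing the gaugino masses.

\section{Direct detection of neutralino CDM}
\label{sec:dd}

\subsection{Couplings and composition}

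From now on $m=m_1$, and $n=(g_1,g_2,\psi,\tau)$ is a unit vector with $\cM n=mn^*$. Let $z=e_1g_1+e_2g_2$ be its zino component. We define
\be
f=|\psi|^2+|\tau|^2,\qquad S=-2M_Z\,\re(z\psi),\qquad D=|n_d|^2-|n_u|^2 .
\ee
Here $f$ is the higgsino fraction, called $R_{\tilde H}^2$ in Ref.~\cite{bmst}. The Higgs boson enters through $M_Z\to M_Z(1+h/v)$, so its scalar coupling to $\tz_1$ is $S/v$, with $v=246$~GeV. The $Z$ coupling is proportional to $D$. The pseudoscalar Higgs coupling gives only momentum-suppressed scattering.

These quantities obey the sum rule
\be
f=\frac Dc+\frac{mS}{\mu^2-m^2},\qquad D\ge0 .
\label{sum}
\ee
To see this, solve the two higgsino rows of $\cM n=mn^*$. Since $\Delta>0$ by (a),
\be
\psi=-\frac{M_Z}{\Delta}(s\mu z+mz^*),\qquad \tau=-\frac{M_Z}{\Delta}\,c\mu z .
\label{h}
\ee
The real form of these relations is standard~\cite{bos}. Put $\re z^2=|z|^2\cos\theta$ and $P=\mu^2+m^2+2sm\mu\cos\theta$. Using $D=c(|\tau|^2-|\psi|^2)+2s\,\re(\psi\tau^*)$, we obtain
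\be
f=\frac{M_Z^2|z|^2P}{\Delta^2},\qquad
D=\frac{cM_Z^2|z|^2}{\Delta},\qquad
S=\frac{2M_Z^2|z|^2(m+s\mu\cos\theta)}{\Delta}.
\label{fDS}
\ee
Eq.~(\ref{sum}) follows from $P=\Delta+2m(m+s\mu\cos\theta)$. We also note that
\be
|\tau|^2=f\,\frac{c^2\mu^2}{P},\qquad |\psi|^2\le\frac{1+s}{2}\,f ,
\label{psi}
\ee
where the second relation uses $P\le2\mu^2(1+s)$.

The sum rule alone allows $f$ to be large with small couplings, provided $\Delta$ is small. The positivity condition (\ref{pos}) shows that $\tz_1$ is then almost a pure higgsino. For $m>0$ define
\be
f_0=\frac Dc+\frac{s^2}{c^2}\frac{|S|}{m},\qquad
\epsilon_1=\frac{|S|}{(1-s)\,m},\qquad
\epsilon_2=\frac{2S^2}{(1-s)\,c^2s_W^2M_Z^2}.
\ee
Our first main result is that, for all complex $M_1$, $M_2$ and $\mu$,
\be
\boxed{\quad\text{either}\quad f\le f_0\quad\text{or}\quad
\frac{1-f}{f}\le\frac{\epsilon_1}{f-f_0}+\frac{\epsilon_2}{(f-f_0)^2}\,.\quad}
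\label{main}
\ee

For the proof, suppose that $f>f_0$. Then (\ref{sum}) gives $S>0$ and $\Delta=mS/(f-D/c)$. It follows that
\be
\Delta_0=c^2m^2-s^2\Delta=c^2m^2\,\frac{f-f_0}{f-D/c}>0,\qquad
\kappa=\frac{S}{c^2m(f-f_0)} .
\label{kappa}
\ee
So $m>s\mu$, and (a) and (\ref{pos}) apply. The gaugino rows of $\cM n=mn^*$ are solved by the first relation in (\ref{g}). Using $(|M_i|+m)^2\le2\Delta_i+4m^2$, we find
\[
|g_i|^2\le|\psi|^2k_i\,\frac{(|M_i|+m)^2}{\Delta_i}
\le2|\psi|^2\left(k_i+\frac{2m^2k_i^2}{e_i^2M_Z^2}\right).
\]
We now sum over $i$, using $e_i^2\ge s_W^2$, (\ref{pos}) and (\ref{psi}):
\[
1-f\le(1+s)f\left(\kappa+\frac{2m^2\kappa^2}{s_W^2M_Z^2}\right).
\]
Inserting $\kappa$ from (\ref{kappa}), with $c^2=(1+s)(1-s)$, gives (\ref{main}).

The same relations limit the depth of any cancellation. If $S=D=0$, then $f=0$ by (\ref{sum}) and $z=0$ by (\ref{fDS}). The state is then a pure photino, which requires $M_1=M_2$. This is the known solution~\cite{chpr,hksw}, and we see that CP phases add no other simultaneous blind spot. For $f>f_0$, Eqs.~(\ref{sum}) and (\ref{pos}) give
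\be
S\ge\left(f-\frac Dc\right)\frac{\Delta_0M_Z^2}{m}
\left(\frac{s_W^2}{|M_1|^2-m^2}+\frac{c_W^2}{|M_2|^2-m^2}\right),
\ee
with equality exactly when $m_1=m_2$. This makes the no-go argument of Ref.~\cite{martin} quantitative, and extends it to all orders in $M_Z$ and to all phases.

\subsection{Comparison with LZ}

For $m\gg m_N$, the SI and spin-dependent (SD) cross sections are~\cite{chpr,rsw}
\begin{align}
\sigma_{\rm SI}&=\frac{F_N^2m_N^4S^2}{\pi v^4m_h^4}
\simeq0.96\times10^{-47}\ {\rm cm}^2\left(\frac{S}{\rm GeV}\right)^2,\\
\sigma^n_{\rm SD}&=\frac{3G_F^2m_N^2a_n^2D^2}{2\pi}\simeq3.1\times10^{-38}\ {\rm cm}^2\,D^2 .
\end{align}
We have used $F_N=0.30$ for the scalar nucleon matrix element and $|a_n|=|\Delta u-\Delta d-\Delta s|=1.18$ for the neutron. Below we take $M_Z=91.19$~GeV and $s_W^2=0.231$.

We represent the LZ limits~\cite{lz} by
\be
\sigma_{\rm SI}<3\times10^{-47}\ {\rm cm}^2\ \frac{m}{\rm TeV},\qquad
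\sigma^n_{\rm SD}<10^{-41}\ {\rm cm}^2\ \frac{m}{\rm TeV}.
\label{lim}
\ee
The first form is the one used in Ref.~\cite{martin}. The second is a round figure, and is comparable to the bound $D\lesssim0.012$ near 500~GeV quoted in Ref.~\cite{rsw}. For $0.1\le m/{\rm TeV}\le1.2$ these limits imply
\be
|S|\le2\ {\rm GeV},\qquad |S|/m\le0.006,\qquad D\le0.02 .
\label{inputs}
\ee

The second alternative in (\ref{main}) can be written as
\[
(1-f)(f-f_0)\le\epsilon_1f+\epsilon_2+\frac{\epsilon_2f_0}{f-f_0}.
\]
For $f>f_0$ the left side is concave and the right side is convex. If the inequality fails at two values of $f$, it therefore fails everywhere between them. We may also replace $f_0$, $\epsilon_1$ and $\epsilon_2$ by upper bounds, since this only weakens (\ref{main}). Each interval in Table~\ref{tab:f} is thus verified by substituting its two endpoints. In the last row we double all three bounds in (\ref{inputs}). This shows the effect of a factor of four uncertainty in the cross section limits.

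\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 & $f_0\le$ & $\epsilon_1\le$ & $\epsilon_2\le$ & excluded range of $f$\\
\hline
$\tan\beta\ge2$ & 0.044 & 0.030 & 0.058 & 0.15 -- 0.89\\
$\tan\beta\ge3$ & 0.029 & 0.015 & 0.017 & 0.07 -- 0.96\\
$\tan\beta\ge5$ & 0.023 & 0.010 & 0.008 & 0.05 -- 0.98\\
$\tan\beta\ge10$ & 0.021 & 0.0075 & 0.0055 & 0.04 -- 0.985\\
$\tan\beta\ge5$, doubled bounds & 0.046 & 0.020 & 0.032 & 0.12 -- 0.94\\
\hline
\end{tabular}
\caption{Higgsino fractions excluded by (\ref{main}) for $0.1\le m/{\rm TeV}\le1.2$, for all gaugino masses and all CP phases.}
\label{tab:f}
\end{table}

A neutralino with $f\simeq0.36$, as in Ref.~\cite{bmst}, lies inside every one of these intervals. No choice of $M_2$ or of the phases can restore it. We therefore turn to the higgsino side of the excluded range. There the abundance (\ref{planck}) is obtained thermally for $m\simeq1.1$~TeV~\cite{wtn,martin}, and we take this mass as an input.

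For $m=1.1$~TeV, (\ref{lim}) gives $\sigma_{\rm SI}<3.3\times10^{-47}$~cm$^2$, or $S<1.85$~GeV. For $\tan\beta\ge5$ we have $f-D/c>0.958$, so (\ref{sum}) requires $\Delta<2130$~GeV$^2$. Since $\overline M_i$ decreases with $\Delta$, we obtain the bounds in Table~\ref{tab:M}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
$\tan\beta$ & 5 & 10 & 50\\
\hline
$|M_1|$, any $M_2$ and any phases & 1.54 & 1.62 & 1.67\\
$|M_2|$, any $M_1$ and any phases & 2.77 & 3.16 & 3.46\\
$|M_1|$, wino decoupled & 1.71 & 1.90 & 2.05\\
$|M_1|$, unified ratio $M_2=1.8M_1$ & 2.55 & 3.07 & 3.51\\
\hline
\end{tabular}
\caption{Lower bounds in TeV for a 1.1~TeV higgsino-like $\tz_1$. The first two rows follow from (\ref{Mbar}) and the last two from (\ref{same}).}
\label{tab:M}
\end{table}

The first two rows cannot be improved appreciably using (\ref{lim}). Indeed, (\ref{sum}) gives $S\le\Delta/m$, so the extremal points with $\Delta=2000$~GeV$^2$ satisfy the SI limit. They also satisfy the SD limit, because $D=cf\Delta/P\sim10^{-3}$. Their bino and wino masses exceed the tabulated bounds by less than 2\% and 4\%, respectively. Our bino bound at large $\tan\beta$ is close to the value found by scanning in Ref.~\cite{wyyz}. Unlike that value, it holds for every mass splitting and every phase.

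\subsection{The surviving HM2DM region}

At an extremal point $m_1=m_2$, so inelastic $Z$ exchange is unsuppressed. Solar capture then requires a splitting above about 0.6~MeV~\cite{pr}. A small shift of $M_2$ provides this. We must also check that the chargino is heavier than $\tz_1$. For real parameters its mass $m_C$ solves
\be
(M_2^2-m_C^2)(\mu^2-m_C^2)=2M_W^2(m_C^2+s\mu M_2)-s^2M_W^4 .
\label{char}
\ee

Table~\ref{tab:pts} lists three HM2DM points, now in the convention $M_1>0$. They follow from (\ref{real}), (\ref{g}), (\ref{mu}), (\ref{fDS}) and (\ref{char}). For the scalars we have used $m_A^2=m_{H_u}^2+m_{H_d}^2+2\mu^2$ and, with $I=(m_{H_d}^2-m_{H_u}^2)/3$,
\begin{align*}
m_{\tilde t_L}^2&=m_0^2+\left(\tfrac{16}3h_3+3r_2^2h_2+\tfrac1{15}h_1\right)m_{1/2}^2-I,\\
m_{\tilde t_R}^2&=m_0^2+\left(\tfrac{16}3h_3+\tfrac{16}{15}h_1\right)m_{1/2}^2-2I .
\end{align*}

\begin{table}[ht]
\centering
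\begin{tabular}{lccc}
\hline
 & P1 & P2 & P3\\
\hline
$m_0$ (TeV) & 3.6 & 6.3 & 3.6\\
$m_{1/2}$ (TeV) & 3.60 & 3.47 & 3.60\\
$r_2$ & $-1.65$ & $-1.38$ & $2.13$\\
\hline
$M_1$ (TeV) & 1.714 & 1.652 & 1.714\\
$M_2$ (TeV) & $-5.10$ & $-4.10$ & 6.56\\
$M_3$ (TeV) & 7.2 & 6.9 & 7.2\\
$m_{\tilde t_R},\ m_{\tilde t_L}$ (TeV) & 5.4, 7.2 & 6.2, 8.0 & 4.8, 7.6\\
$m_A$ (TeV) & 5.4 & 7.1 & 6.2\\
\hline
$\Delta$ (GeV$^2$) & 1850 & 1980 & 3790\\
$m_{\tz_2}-m_{\tz_1}$ (GeV) & 0.29 & 0.04 & 2.6\\
$m_{\tw_1}-m_{\tz_1}$ (GeV) & 0.30 & 0.12 & 1.8\\
$1-f$ & 0.0021 & 0.0026 & 0.0021\\
$\sigma_{\rm SI}$ ($10^{-47}$~cm$^2$) & 2.7 & 3.1 & 11\\
\hline
\end{tabular}
\caption{HM2DM points with $m_{\tz_1}=1.1$~TeV, $\mu<0$, $A_0=0$ and $\tan\beta=10$. The splittings are tree-level values. Electroweak loops add about 0.35~GeV to the chargino splitting~\cite{martin}. P1 and P2 satisfy (\ref{lim}), and P3 does not.}
\label{tab:pts}
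\end{table}

Point P1 keeps the choices $m_0=m_{1/2}$, $A_0=0$ and $\tan\beta=10$ of Ref.~\cite{bmst}, and $r_2$ is adjusted only to obtain the thermal value of $\mu$. The same value of $r_2$ also suppresses the Higgs coupling, because it lies near the ratio $r_2=-5/3$ at which the leading bino and wino terms cancel~\cite{dw}. As a result, P1 is allowed with a bino only 6\% above the absolute bound. The positive root of the same condition, P3, has four times the cross section and is excluded. In P2 we use $m_0$ to come within 2\% of the bound.

This does not depend on the precise coefficients in (\ref{mu}). For $m_{1/2}=3.6$~TeV and $m=1.1$~TeV, Eq.~(\ref{real}) gives $\Delta<2030$~GeV$^2$, and hence $S<1.85$~GeV, throughout $-2.1\le r_2\le-1.3$. Heavy Higgs exchange changes the amplitude at these points by a fraction of order $m_h^2\tan\beta/(2m_A^2)\lesssim0.003$~\cite{hw,bos}.

\section{Supersymmetry signals at colliders}
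\label{sec:col}

The LHC signature proposed in Ref.~\cite{bmst} is a pair of dilepton mass edges, at $m_2-m_1$ and $m_3-m_1$. In their example the edges lie near 48 and 65~GeV. Both mass differences can be bounded for arbitrary phases.

Whenever $m>s\mu$,
\be
m_2-m_1\le\delta\equiv\frac{\mu^2-m^2}{m-s\mu}.
\label{edge}
\ee
To prove this, expand $\eta=(0,0,0,1)$ in eigenvectors of $\cM^\dagger\cM$. Its squared overlap with $n$ is $|\tau|^2$, so
\[
\mu^2=|\cM\eta|^2\ge|\tau|^2m^2+(1-|\tau|^2)\,m_2^2 .
\]
Now $P\ge P_-$, where $P_-=(m-s\mu)^2+c^2\mu^2=\Delta+2m(m-s\mu)$. By (\ref{psi}), $1-|\tau|^2\ge(m-s\mu)^2/P_-$. Therefore
\[
m_2^2-m^2\le\frac{\Delta P_-}{(m-s\mu)^2}=2m\delta+\delta^2,
\]
which is (\ref{edge}).

Consider now $\tan\beta\ge5$ and $0.1\le m/{\rm TeV}\le1.2$, on the higgsino side of the excluded range. There $f-f_0>0.957$, and (\ref{sum}) gives $\mu/m<1.0032$. From (\ref{kappa}),
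\be
m_2-m_1\le\kappa(m+s\mu)=\frac{S\,(1+s\mu/m)}{c^2(f-f_0)}<3.4\ {\rm GeV}.
\ee
Bounds of a few GeV were found numerically for same-sign gaugino masses in Ref.~\cite{martin}. We see that opposite signs and CP phases do not evade them.

For the second edge, (b) gives $m_3\ge\min_i|M_i|$, while (\ref{pos}) gives $\Delta_i\ge s_W^2M_Z^2/\kappa>(780\ {\rm GeV})\,m$. Hence $m_3-m_1>190$~GeV, and two-body decays of $\tz_3$ to $Z$ and $h$ are kinematically open. An observation of two edges below $M_Z$ would therefore be incompatible with higgsino-like dark matter in this framework.

\section{Summary and concluding remarks}
\label{sec:sum}

We have determined how far the gaugino masses, including their phases, can go in hiding a neutralino with a large higgsino content from direct searches. The key is that for the lightest neutralino the bino and wino terms in (\ref{pos}) always add. This leads to the inequality (\ref{main}), which with current data excludes $0.05\le f\le0.98$ for $\tan\beta\ge5$ and masses of 0.1--1.2~TeV. The strongly mixed neutralino of Ref.~\cite{bmst} therefore cannot be rescued by any choice of these parameters.

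A large $SU(2)$ gaugino mass nevertheless keeps a special role. Among all complex gaugino masses, the lightest bino compatible with higgsino dark matter occurs for large negative $M_2$, and its mass is given by (\ref{Mbar}). For a thermal higgsino and $\tan\beta=10$ it is about half the mass required with unified gaugino masses. The HM2DM model approaches this limit with $m_{1/2}\simeq3.5$~TeV. Points P1 and P2 lie within 20\% of the present SI limit, so a modest gain in sensitivity will test them.

The limits of our analysis are as follows. The inequalities are exact only at tree level. Eq.~(\ref{Mbar}) is optimal within the neutralino sector, but we do not claim that (\ref{main}) is. The numerical exclusions do not apply if $\tz_1$ is a small fraction of the dark matter, or if light scalars cancel the $h$ exchange amplitude. Finally, the points in Table~\ref{tab:pts} use one-loop running, and we have not evaluated their Higgs mass or their indirect detection signals. By (\ref{mhu}), increasing $|A_0|$ and $m_0$ together raises the stop masses at fixed $M_1$, $M_2$ and $\mu$. This freedom remains available for a fit to the Higgs mass.

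\end{document}
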